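# Growing a 2D Ising antiferromagnet at the light-cone limit with uniform pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a two-dimensional Rydberg array is ramped into its antiferromagnetic phase in a time $T$, the domain size grows as $T^{0.39}$ by the Kibble–Zurek mechanism and as $T^{1/2}$ by coarsening. Locality allows at most linear growth. We prove that linear growth can be reached on the infinite square lattice using only a spatially uniform Rabi frequency and detuning. For nearest-neighbor interactions and fast pulses, we construct a sequence whose staggered correlator is at least $1-A(|\mathbf r|/T)^\kappa$ at every distance, with constants $A,\kappa>0$. With an arbitrarily weak drive and van der Waals interactions cut off at any finite radius, we reach the range $T^{1-\varepsilon}$ for every $\varepsilon>0$. The sequences use no boundary, local addressing, measurement or dissipation.

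---

Rydberg atom arrays make it possible to watch order form in an isolated quantum magnet. Guardado-Sanchez *et al.* [1] swept a square array from a paramagnet into an Ising antiferromagnet and obtained correlation lengths of up to $1.9(2)$ lattice spacings. Lienhard *et al.* [2] observed similar correlations in optical tweezers. Later work reached longer ranges [3,4] and identified two growth laws: the Kibble–Zurek law $T^{0.39}$ [4] and the coarsening law $T^{1/2}$ [5,6]. At the critical point correlations can spread linearly in time [5], but their amplitude vanishes at long distance. Nothing can spread faster than linearly [7,8].

More control is available when something distinguishes one site from another, such as a staggered detuning [9], a second atomic species [10] or the ends of a finite chain [11,12]. Without such a reference, the symmetry between the sublattices must break spontaneously. In one dimension this problem maps to free fermions, and $p$ uniform alternating layers achieve the domain-wall density $1/(2p+2)$ [13–15]. In two dimensions, uniform sequences have been optimized numerically at small depth [16], but we know of no earlier determination of their optimal range. Here we determine its scaling with $T$, with the thermodynamic limit taken first.

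We set $\hbar=1$ and write the Hamiltonian of Ref. [1], up to a constant, as

$$
H(t)=\frac{\Omega(t)}2\sum_iX_i-\Delta(t)N+H_0,\qquad H_0=\sum_{i<j}V_{ij}n_in_j . \tag{1}
$$

Here $n_i$ is the Rydberg occupation of site $i\in\mathbb Z^2$, $N=\sum_i n_i$, and $X_i$ and $Z_i=1-2n_i$ are Pauli operators. The nearest-neighbor coupling $J$ may have either sign, and $|J|=1$. The controls $\Omega,\Delta$ are real and may also have either sign. All atoms start with $n_i=0$. As in Ref. [1], the observable is

$$
C(\mathbf r)=\langle Z_0Z_{\mathbf r}\rangle-\langle Z_0\rangle\langle Z_{\mathbf r}\rangle .
$$

Distances are $|\mathbf r|=|r_x|+|r_y|$.

Our first result concerns the nearest-neighbor model, which underlies the phase diagram of Ref. [1]. It allows instantaneous global spin rotations, the limit of short, strong pulses.

**Theorem 1.** *For nearest-neighbor interactions there are constants $A,\kappa>0$ such that, for every $T\ge1$, some uniform control sequence of duration $T$ gives*

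$$
(-1)^{|\mathbf r|}C(\mathbf r)\ge 1-A\,(|\mathbf r|/T)^{\kappa}\qquad\text{for all }\mathbf r\ne0. \tag{2}
$$

This range is optimal. For finite-range interactions and a product initial state, Refs. [7,8] give $|C(\mathbf r)|\le c_1e^{vT-\mu|\mathbf r|}$. The positive constants $c_1,v,\mu$ depend only on $V$, because the on-site controls can be removed in an interaction picture. Let $\xi_\delta(T)$ be the largest distance up to which any control of duration $T$ can make $(-1)^{|\mathbf r|}C(\mathbf r)\ge1-\delta$. The two bounds together give

$$
\xi_\delta(T)=\Theta(T)\qquad\text{for every fixed }0<\delta<1. \tag{3}
$$

The second result removes the need for fast pulses and includes further neighbors.

**Theorem 2.** *Let $V_{ij}=J/\|i-j\|_2^6$ up to a fixed finite radius $r_c\ge1$, and $V_{ij}=0$ beyond it. Fix $b>0$ and $0<\varepsilon<1$. There is a constant $A'$ such that, for every $T\ge1$, some uniform controls of duration $T$ with $|\Omega|,|\Delta|\le b$ give*

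$$
(-1)^{|\mathbf r|}C(\mathbf r)\ge 1-A'\,(|\mathbf r|/T^{1-\varepsilon})^{\kappa}\qquad\text{for all }\mathbf r\ne0.
$$

We now describe the sequence; the proofs are in the Supplemental Information. Free evolution for a time $\pi$ applies a controlled-$Z$ gate on every bond. Alternating this layer with global rotations gives a Clifford cellular automaton [11,17,18]. For $\ell$ a power of 8, we find such a sequence of depth $\ell+2$ that conjugates $X_i$ into an operator $P_i$. This operator flips one sublattice inside a diamond of radius $\ell-1$, with corrections at 32 sites near the tips. A weak pulse generated by $\sum_iP_i$ therefore nucleates whole Néel domains of size $\ell$ in a time $O(\ell)$.

The same pulse would also damage existing domains, and we prevent this with an echo. The operator $P_i$ changes $N$ by $\pm(\ell^2-8)$ on a Néel background and by $\pm(\ell^2+24)$ on a uniform one. Only the first number is divisible by 7. Define

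$$
R=e^{2\pi iN/7},\qquad P_i'=RP_iR^\dagger,\qquad H_1=\sum_iP_i,\qquad H_2=-\sum_iP_i'. \tag{4}
$$

Then $H_1+H_2$ annihilates both Néel states but drives transitions out of both uniform states. This resembles dark-state pumping [19]. Here the evolution is unitary, and the record of each transition is stored in a few point defects at the tips of the diamond.

A *round* at scale $\ell$ is the unitary

$$
\left(e^{-i\theta H_2}e^{-i\theta H_1}\right)^M,\qquad \theta=\frac{\tau}{M\ell}, \tag{5}
$$

where $\tau$ is a small constant. We apply rounds $m=0,\dots,m_*$ with

$$
\ell_m=8\Lambda^{m_*-m},\qquad M_m=\left\lceil\frac1{\tau\lambda^{m}}\right\rceil,\qquad \lambda=1-\tau^2, \tag{6}
$$

where $\Lambda$ is a fixed large power of 8. Each round lowers our bound on the unordered area by the factor $\lambda$. The durations form a geometric series with sum $O(\ell_0)$.

In conclusion, uniform driving can create nearly saturated two-dimensional antiferromagnetic order over a distance proportional to the elapsed time, which is the fastest scaling that locality permits. The result is asymptotic. Its constants are not optimized, and we claim no advantage at present experimental sizes. The exponent $\kappa$ is small, so the resulting domain-wall density $O(T^{-\kappa})$ is not shown to improve on coarsening. The untruncated van der Waals tail, vacancies and atomic motion are not treated. Including them, and deciding whether $\kappa=1$ is attainable, remain open problems.

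## References

[1] E. Guardado-Sanchez *et al.*, Phys. Rev. X **8**, 021069 (2018); arXiv:1711.00887.
[2] V. Lienhard *et al.*, Phys. Rev. X **8**, 021070 (2018).
[3] P. Scholl *et al.*, Nature **595**, 233 (2021).
[4] S. Ebadi *et al.*, Nature **595**, 227 (2021).
[5] R. Samajdar and D. A. Huse, arXiv:2401.15144.
[6] T. Manovitz *et al.*, Nature **638**, 86 (2025).
[7] S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
[8] B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. **124**, 1 (2006).
[9] Q. Miao, arXiv:2612.33630.
[10] F. Cesa and H. Pichler, Phys. Rev. Lett. **131**, 170601 (2023).
[11] R. Raussendorf, Phys. Rev. A **72**, 052301 (2005).
[12] H.-Y. Hu *et al.*, arXiv:2508.19075.
[13] W. W. Ho and T. H. Hsieh, SciPost Phys. **6**, 029 (2019).
[14] K. Marwaha, arXiv:2606.29562.
[15] U. Kol, M. Ben-Shahar, K. Sulimany and D. Englund, arXiv:2606.29687.
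[16] I. Sokolov and J. Dziarmaga, arXiv:2505.08226.
[17] D.-M. Schlingemann, H. Vogts and R. F. Werner, J. Math. Phys. **49**, 112104 (2008).
[18] G. M. Sommers, D. A. Huse and M. J. Gullans, arXiv:2210.10808.
[19] S. Diehl *et al.*, Nat. Phys. **4**, 878 (2008).
[20] S. Vijay, J. Haah and L. Fu, Phys. Rev. B **94**, 235157 (2016).
[21] J. D. Lawson, Proc. Edinburgh Math. Soc. **30**, 479 (1987).
[22] A. M. Childs and Y. Su, Phys. Rev. Lett. **123**, 050503 (2019).
[23] W. Magnus, Commun. Pure Appl. Math. **7**, 649 (1954).
[24] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

# Supplemental Information

The sequence for Theorem 1 has a strict light cone. We may therefore work on a torus whose side $L$ is a sufficiently large multiple of $\ell_0$. All states are translation invariant.

"Diagonal" refers to the occupation basis. The letter $c$ denotes constants that may change from line to line and are independent of $\ell,\tau,M,\Lambda,m_*$ and $L$.

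### Flipping a diamond with global pulses

We use the polynomial description of Clifford automata [17,18]. Identify a finite set of sites with a Laurent polynomial in $x,y$ over $\mathbb F_2$. Up to a phase, a Pauli string is a column $(a,a')^T$ giving its $X$ and $Z$ supports. Put $w=x+x^{-1}+y+y^{-1}$.

The controlled-$Z$ layer $G$, the global Hadamard gate $\mathsf h$ and the global phase gate $\mathsf s$ act by conjugation as

$$
G=\begin{pmatrix}1&0\\w&1\end{pmatrix},\qquad
\mathsf h=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathsf s=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$

Define $F=\mathsf hG$, $\mathsf g=\mathsf sF$, and

$$
\mathcal U=\mathsf h\,\mathsf g^{-1}F^\ell\mathsf g,\qquad P_i=\mathcal UX_i\,\mathcal U^\dagger .
$$

Since $\mathcal U$ contains $\ell+2$ layers $G$, the operator $P_i$ is supported within distance $\ell+2$ of $i$. The pulses in Eq. (5) are

$$
e^{-i\theta H_1}=\mathcal Ue^{-i\theta\sum X_i}\mathcal U^\dagger,\qquad
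e^{-i\theta H_2}=R\,\mathcal Ue^{i\theta\sum X_i}\mathcal U^\dagger R^\dagger .
$$

Each uses $2(\ell+2)$ layers.

**Lemma 1.** *Up to a diagonal phase, $P_i$ flips the sites $i+\mathcal D$, where*

$$
\mathcal D=w^{\ell-1}(1+w^2+w^3).
$$

*The set $\mathcal D$ has $\ell^2+8$ sites on the odd sublattice and $16$ on the even one.*

*Proof.* We have $F^2=wF+1$. Repeated squaring in characteristic 2 gives $F^\ell=w^{\ell-1}F+f$, with $f$ a scalar polynomial. Direct multiplication gives

$$
\mathsf g=\begin{pmatrix}w&1\\w+1&1\end{pmatrix},\qquad
\mathsf g^{-1}F\mathsf g\binom10=\binom{1+w^2}{1+w^2+w^3}.
$$

The scalar $f$ contributes only to the upper component, and the final $\mathsf h$ exchanges the two components. This gives $\mathcal D$.

To count its sites, factor $w=x^{-1}(1+xy)(1+x/y)$. Since $\ell$ is a power of 2,

$$
w^{\ell-1}=x^{1-\ell}\sum_{0\le j,k<\ell}(xy)^j(x/y)^k,\qquad
w^\ell=x^\ell+x^{-\ell}+y^\ell+y^{-\ell}.
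$$

The first polynomial is the diamond of all $\ell^2$ odd sites with $|\mathbf r|\le\ell-1$. The term $w^{\ell+1}=w\cdot w^\ell$ consists of 16 odd sites, of which 4 are inside the diamond and 12 are outside. The term $w^{\ell+2}=w^2\cdot w^\ell$ consists of 16 even sites. ∎

Write $K_i=P_i-P_i'$ and $K=\sum_iK_i=H_1+H_2$. If $P_i$ changes the excitation number of a configuration $n$ by $\delta N_i$, then

$$
K_i|n\rangle=\left(1-e^{2\pi i\,\delta N_i/7}\right)P_i|n\rangle .
$$

Thus $g_i=K_i^2$ is diagonal, with $0\le g_i\le4$. Because $\ell$ is a power of 8, we have $\ell^2\equiv1\pmod 7$. There are two cases of interest.

- If $n$ is Néel on $i+\mathcal D$, then $\delta N_i=\pm(\ell^2-8)\equiv0$, so $g_i=0$.
- If $n$ is uniform on $i+\mathcal D$, then $\delta N_i=\pm(\ell^2+24)\equiv\pm4$, so $g_i=4\sin^2(4\pi/7)>3$.

Let $\Pi_i$ project onto configurations that agree with neither Néel pattern on $i+\mathcal D$. The first case and Hermiticity give

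$$
K_i=\Pi_iK_i\Pi_i. \tag{S1}
$$

### Charges and domain walls

Let the *charge* $q_z$ be the projector onto odd total occupation of the four neighbors of $z$. These are the point defects familiar from plaquette Ising models [20].

We say that an operator $B$ *toggles* $q_z$ if $Bq_z=(1-q_z)B$. Both $P_i$ and $P_i'$ toggle the charges on $i+Q$ and commute with all other charges, where

$$
Q=w\mathcal D=w^\ell(1+w^2+w^3).
$$

The set $Q$ has at most $84$ sites, all within distance 3 of $(\pm\ell,0)$ or $(0,\pm\ell)$. It contains $(\ell+3,0)$. We call $q_{i+(\ell+3,0)}$ the *designated charge* of $i$.

During a round at scale $\ell$, call two sites *linked* if their difference is within distance 6 of $\ell\mathbb Z^2$. In particular, every site is linked to itself. We use three facts.

1. A ball of radius $O(\ell)$ contains $O(1)$ sites linked to a given site.
2. If $i$ and $j$ are unlinked, $P_j$ and $P'_j$ commute with the designated charge of $i$.
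3. No flip in this or an earlier round toggles charges at two unlinked sites, because all earlier scales are multiples of $\ell$.

Let $\psi$ be the state at any stage of the evolutions generated by $H_1$ and $H_2$. Let $\sigma$ be the largest value of $\|q_z\psi\|$ reached so far. For a set $\mathcal Z$ of sites, write $q_{\mathcal Z}=\prod_{z\in\mathcal Z}q_z$.

**Lemma 2.** *If $\mathcal Z$ consists of at most three mutually unlinked sites, then $\|q_{\mathcal Z}\psi\|\le c\ell^{-|\mathcal Z|}$. If $|\mathcal Z|=2$, then also $\|q_{\mathcal Z}\psi\|\le c\sigma/\ell$.*

*Proof.* Let $\Theta$ be the accumulated pulse angle. A round contributes $2\tau/\ell_m$, so $\Theta\le4\tau/\ell$.

By fact 3, a flip $P$ that toggles $q_z$ with $z\in\mathcal Z$ satisfies $Pq_{\mathcal Z}=q_{\mathcal Z\setminus z}Pq_{\mathcal Z}$. Hence

$$
|\langle[P,q_{\mathcal Z}]\rangle|\le2\|q_{\mathcal Z\setminus z}\psi\|\,\|q_{\mathcal Z}\psi\|.
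$$

At most 84 flips in each pulse toggle a given charge. It follows that

$$
\frac{d}{d\Theta}\|q_{\mathcal Z}\psi\|\le84\sum_{z\in\mathcal Z}\|q_{\mathcal Z\setminus z}\psi\|. \tag{S2}
$$

The initial state has no charges. Induction on $|\mathcal Z|$ gives $\|q_{\mathcal Z}\psi\|\le(84\Theta)^{|\mathcal Z|}$. For a pair, integrating (S2) gives $168\,\Theta\sigma$. ∎

Let $u$ be the probability that the two ends of a horizontal bond are equal. Let $d$ be the sum of the probabilities that $n_0\ne n_{(1,1)}$ and that $n_0\neq n_{(1,-1)}$. Define the *roughness*

$$
\rho=\ell d+\ell^2\sigma^2 .
$$

Consider a ball of radius $3\ell$. Each sublattice of the ball is a rectangular grid, whose plaquette parities are charges. If all of these vanish, one row and one column determine the occupations on the grid. If that row and column are also constant, the whole grid is constant. A configuration that is constant on each sublattice is either uniform or Néel.

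A union bound over $O(\ell^2)$ charges and $O(\ell)$ diagonal pairs therefore gives

$$
\Pr(\text{ball is neither uniform nor Néel})\le c\rho,\qquad
\Pr(\text{ball is not Néel})\le u+c\rho. \tag{S3}
$$

### Rate equation for one round

Fix a round. A subscript $k=0,\dots,M$ denotes the state after $k$ cycles of Eq. (5). Define

$$
U=\max_ku_k,\qquad Y=\ell\max_kd_k+\ell^2\sigma^2,\qquad \beta=U+Y,
$$

where $\sigma$ is evaluated at the end of the round. By (S3), $\langle\Pi_i\rangle_k\le c\beta$. At the start of the round, $\langle\Pi_i\rangle_0\le c\beta$ and $\|q_z\psi\|\le\sqrt{\rho_0}/\ell$.

The next lemma reduces the coherent evolution to a classical rate equation with a controlled error.

**Lemma 3.** *Let $O$ be a diagonal projector on at most four sites that commutes with all but at most $\nu\ell^2$ of the $P_i$. For $0\le k\le M$,*

$$
\langle O\rangle_k-\langle O\rangle_0
=2\theta^2\sum_{k'<k}(k-1-k')\sum_i\big\langle g_i(P_iOP_i-O)\big\rangle_{k'}+\mathcal E, \tag{S4}
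$$

*where*

$$
|\mathcal E|\le c\nu\left(\tau\sqrt{\rho_0\beta}+\tau^2\sqrt{Y\beta}+\tau^2/M\right).
$$

*Proof.* If an operator $B$ toggles every charge in $\mathcal Z$, then

$$
B=\sum_{\mathcal Z'\subseteq\mathcal Z}q_{\mathcal Z\setminus\mathcal Z'}\,B\,q_{\mathcal Z'}. \tag{S5}
$$

*Step 1: nested commutators.* We claim that, for $s=2,3$, any $s$-fold nested commutator of $O$ with operators from $\{H_1,H_2\}$ has expectation at most $c\nu\ell^s$ in absolute value, at every stage of the round.

Expand it into terms labeled by $s$ flip positions. In a nonzero term the innermost position has at most $\nu\ell^2$ choices. All positions lie within distance $c\ell$ of the support of $O$.

Partition the $s$ labels into connected components under linking. Suppose there are $\gamma$ components, of which $\gamma_1$ contain a single label. By fact 1, there are at most $c\nu\ell^{2\gamma}$ such terms. By fact 2, each term toggles the designated charges of its $\gamma_1$ isolated labels. Equation (S5) and Lemma 2 bound its expectation by $c\ell^{-\gamma_1}$. Since $2\gamma-\gamma_1\le s$, the claim follows.

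*Step 2: summing over cycles.* Put $\mathcal LO=i[K,O]$. Taylor's formula over one cycle and Step 1 give

$$
\langle O\rangle_{k+1}-\langle O\rangle_k=\theta\langle\mathcal LO\rangle_k+\mathcal O(\nu\theta^2\ell^2),
$$

$$
\langle\mathcal LO\rangle_{k+1}-\langle\mathcal LO\rangle_k=\theta\langle\mathcal L^2O\rangle_k+\mathcal O(\nu\theta^2\ell^3).
$$

Summing twice and using $M\theta\ell=\tau\le1$, we obtain

$$
\langle O\rangle_k-\langle O\rangle_0=k\theta\langle\mathcal LO\rangle_0
+\theta^2\sum_{k'<k}(k-1-k')\langle\mathcal L^2O\rangle_{k'}+\mathcal O(\nu\tau^2/M). \tag{S6}
$$

*Step 3: the first-order term.* Each nonzero $[K_i,O]$ toggles a charge and, by (S1), has a factor $\Pi_i$ on both sides. All these projectors commute, so (S5) gives

$$
|\langle[K_i,O]\rangle_0|\le c\|q_z\psi\|\,\|\Pi_i\psi\|\le c\sqrt{\rho_0\beta}/\ell .
$$

There are at most $\nu\ell^2$ such terms. Hence $k\theta|\langle\mathcal LO\rangle_0|\le c\nu\tau\sqrt{\rho_0\beta}$.

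*Step 4: the second-order term.* We have $\mathcal L^2O=-\sum_{i,j}[K_j,[K_i,O]]$. The terms with $i=j$ equal $2g_i(P_iOP_i-O)$ and give the main term of (S4).

For $i\ne j$, expand the commutator into products of $K_i,K_j$ and $O$. By (S1), each product has $\Pi_i$ or $\Pi_j$ at each end.

- There are at most $c\nu\ell^2$ linked pairs. Each product toggles at least one charge, because $i+Q\ne j+Q$. By (S5), its expectation is at most $c\sigma\sqrt\beta\le c\sqrt{Y\beta}$.
- There are at most $c\nu\ell^4$ unlinked pairs. Each product toggles both designated charges. By (S5) and Lemma 2, its expectation is at most $c(\sigma^2+\sigma\sqrt\beta/\ell)\le c\sqrt{Y\beta}/\ell^2$.

The terms with $i\ne j$ therefore total at most $c\nu\ell^2\sqrt{Y\beta}$. Their weight in (S6) is at most $M^2\theta^2=\tau^2/\ell^2$. ∎

**Lemma 4.** *Let $\tau$ be a sufficiently small absolute constant and let $0<\eta\le1$. Suppose that*

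$$
u_0\le\eta,\qquad \rho_0\le\tau^4\eta,\qquad M\ge1/(\tau\eta).
$$

*Then $u_M\le(1-\tau^2)\eta$ and $Y\le c\tau^2\eta$. Moreover, every $O$ as in Lemma 3 satisfies $|\langle O\rangle_k-\langle O\rangle_0|\le c\nu\tau^2\eta$.*

*Proof.* Since $g_i\le4\Pi_i$, the main term in (S4) is at most $c\nu\tau^2\beta$ in absolute value. Using $2\tau\sqrt{\rho_0\beta}\le\rho_0+\tau^2\beta$ and $Y\le\beta$, we find

$$
|\langle O\rangle_k-\langle O\rangle_0|\le c\nu\,(\tau^2\beta+\tau^3\eta). \tag{S7}
$$

We apply this to three observables.

- For a charge, $\nu\le84/\ell^2$.
- For the disagreement of a diagonal pair, $\nu\le c/\ell$. Only flips whose boundary or tip corrections separate the two sites contribute.
- For the equality of a horizontal pair, $\nu\le c$.

By (S2), $\|q_z\psi\|$ increases by at most $168\theta$ within a cycle. Therefore

$$
Y\le c(\tau^2\beta+\tau^3\eta),\qquad U\le\eta+c(\tau^2\beta+\tau^3\eta).
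$$

Adding these inequalities gives $\beta\le2\eta$ for small $\tau$. The bound on $Y$ and the last assertion follow. The error in Lemma 3 is now at most $c\nu\tau^3\eta$.

To prove the contraction, take $O$ to be the equality projector of a horizontal bond. Only flips containing exactly one end of the bond contribute to (S4), and they all lie in a ball of radius $3\ell$ around it. Comparing the sublattice counts in Lemma 1 shows that there are at least $2(\ell^2-8)\ge\ell^2$ such flips.

If the ball is Néel, all their rates $g_i$ vanish. If it is uniform, each has $g_i>3$ and changes $O$ from 1 to 0. By (S3), the remaining cases have probability at most $cY$. Thus

$$
\sum_i\langle g_i(P_iOP_i-O)\rangle_k\le-3\ell^2u_k+c\ell^2Y\le-3\ell^2u_0+c\ell^2\tau^2\eta .
$$

At $k=M$ the weights in (S4) sum to $\theta^2M(M-1)=\tau^2(1-1/M)/\ell^2$. Since $M\ge1/\tau\ge3$,

$$
u_M\le(1-2\tau^2)u_0+c\tau^3\eta\le(1-\tau^2)\eta
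$$

for small $\tau$. ∎

### Iterating over scales

*Proof of Theorem 1.* Fix $\tau$ as in Lemma 4. Choose a power $\Lambda\ge8$ of 8 so large that $c\tau^2/\Lambda\le\tau^4\lambda$, where $c$ is the constant in that lemma's bound on $Y$.

We claim that round $m$ satisfies the hypotheses of Lemma 4 with $\eta=\lambda^m$. This holds at $m=0$, where $u=1$ and $\rho=0$. After round $m$ we have $u\le\lambda^{m+1}$. Replacing $\ell$ by $\ell/\Lambda$ makes the initial roughness of the next round at most

$$
Y/\Lambda\le\tau^4\lambda^{m+1}.
$$

This proves the claim.

Let $0<|\mathbf r|\le\ell_0$, and let $O_{\mathbf r}$ project onto $(-1)^{|\mathbf r|}Z_0Z_{\mathbf r}=-1$. This projector has $\nu\le c$ in every round. Let $m$ be the last round with $\ell_m\ge|\mathbf r|$. Then $\ell_m\le\Lambda|\mathbf r|$.

At the start of that round, (S3) gives $\langle O_{\mathbf r}\rangle\le c\lambda^m$. By Lemma 4, that round and all later ones add at most

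$$
c\tau^2\sum_{m'\ge m}\lambda^{m'}=c\lambda^m .
$$

In the final state, translation invariance also gives

$$
|\langle Z_0\rangle|=\tfrac12|\langle Z_0+Z_{(1,0)}\rangle|\le u\le\lambda^m .
$$

Set $\kappa=\ln(1/\lambda)/\ln\Lambda$, which lies in $(0,1)$. Then $\lambda^m=(\ell_m/\ell_0)^\kappa$, and

$$
(-1)^{|\mathbf r|}C(\mathbf r)\ge1-2\langle O_{\mathbf r}\rangle-\langle Z_0\rangle^2
\ge1-c\left(\frac{\Lambda|\mathbf r|}{\ell_0}\right)^\kappa. \tag{S8}
$$

For $|\mathbf r|>\ell_0$ this is trivial once $c\ge2$.

The total number of layers $G$ is

$$
\sum_m4M_m(\ell_m+2)\le\frac{c\ell_0}{\tau}\sum_m(\lambda\Lambda)^{-m}=O(\ell_0).
$$

Given $T$, choose the largest $m_*$ that fits in this time, so that $\ell_0=\Theta(T)$. Any remaining time is spent with $\Omega=0$, which leaves $C$ unchanged. Values of $T$ too small for one round are covered by enlarging $A$. ∎

### Bounded drive and further neighbors

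Now take $V$ as in Theorem 2. Constants may depend on $r_c,b$ and $\varepsilon$. We will simulate the unitary sequence constructed above, in which $G$ remains the nearest-neighbor controlled-$Z$ layer.

That sequence contains an even number of layers $G$. We have $G^2=1$, and $G$ commutes with $N$. By Euler angles, the sequence is therefore, up to a phase, a product of $O(\ell_0)$ factors of the forms

$$
e^{i\varphi N},\qquad e^{-i\alpha E},\qquad
E\in\Big\{\sum_iX_i,\ \sum_iGX_iG\Big\},\qquad|\varphi|,|\alpha|\le\pi. \tag{S9}
$$

The finitely many couplings are rational, so $e^{-iH_0t_0}=1$ for some $t_0>0$. A small constant detuning, applied for a bounded number of periods $t_0$, produces $e^{i\varphi N}$ exactly.

For the other factors, write

$$
\mathcal X(t)=e^{iH_0t}\sum_iX_i\,e^{-iH_0t}=\sum_\omega e^{i\omega t}A_\omega=\sum_a\phi_a(t)E_a .
$$

The sums are finite. The $\phi_a$ are the linearly independent $t_0$-periodic functions $1,\cos\omega t,\sin\omega t$ with $\omega>0$. The $E_a$ are Hermitian sums of finite-range terms.

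A flip at site $i$ contributes to $A_\omega$ with $|\omega|=|\sum_jV_{ij}n_j|$. The couplings beyond nearest neighbors total at most

$$
\frac48+\sum_{j\ge2}\frac{8j}{j^6}<0.8 .
$$

Hence $\lfloor|\omega|\rfloor$ is the number of excited nearest neighbors of $i$. Since $GX_iG=X_i\prod_{j\sim i}Z_j$, it follows that

$$
\sum_iGX_iG=\sum_\omega(-1)^{\lfloor|\omega|\rfloor}A_\omega .
$$

Both choices of $E$ in (S9) are thus real linear combinations of the $E_a$.

The next lemma adapts two known ideas: controllability of semigroups in nilpotent groups [21], and product-formula errors that are linear in the volume [22].

**Lemma 5.** *For either $E$ and every integer $p\ge1$, there is a bounded real function $f$ on a whole number of periods with the following property. The propagator $W(s)$ for $\Omega=2sf(t)$ and $\Delta=0$ satisfies*

$$
\|W(s)-e^{-isE}\|\le c_pL^2|s|^{p+1}\qquad\text{for }|s|\le s_p .
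$$

*The function $f$ and the constants $c_p,s_p>0$ are independent of $L$.*

*Proof.* Over whole periods, $W(s)$ equals the interaction-picture propagator generated by $sf(t)\mathcal X(t)$.

Replace the operators $-iE_a$ by free noncommuting symbols, set $s=1$, and discard all terms of degree above $p$. By the Magnus expansion [23], the Dyson series then lies in $\exp\mathfrak n$. Here $\mathfrak n$ is the free real Lie algebra on these symbols, truncated at degree $p$.

Let $\mathcal S$ be the set of elements obtained from all such pulses $f$. It is closed under multiplication, by concatenating pulses. Rescaling $f$ by a real factor multiplies the degree-$j$ part by the $j$th power of that factor.

We show by induction on $p$ that $\mathcal S=\exp\mathfrak n$. For $p=1$ this follows from the linear independence of the $\phi_a$.

For $p\ge2$, let $\mathfrak z$ be the degree-$p$ part of $\mathfrak n$, which is central. By induction, $\mathcal S$ meets every coset of $\exp\mathfrak z$. The set

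$$
\mathcal C=\{z\in\mathfrak z:e^z\in\mathcal S\}
$$

is a convex cone, by concatenation and rescaling.

Take $e$ of degree 1 and $e'$ of degree $p-1$. Choose four elements of $\mathcal S$ equal, up to factors in $\exp\mathfrak z$, to $\exp e$, $\exp e'$, $\exp(-e)$ and $\exp(-e')$. The product of their $j$th powers, in this order, is

$$
\exp\big(j^2[e,e']+jz_0\big)
$$

for a fixed $z_0\in\mathfrak z$. Dividing the exponent by $j^2$ and letting $j\to\infty$ shows that $[e,e']$ lies in the closure of $\mathcal C$. So does its negative, by replacing $e$ with $-e$.

These brackets span $\mathfrak z$, so $\mathcal C$ is dense. A dense convex subset of a finite-dimensional space is the whole space. Hence $\mathcal C=\mathfrak z$, which completes the induction.

We can therefore choose $f$, independently of $L$, so that $W(s)$ and $e^{-isE}$ agree through order $s^p$.

To bound the remainder, let $W_t$ be the interaction-picture propagator up to time $t$. Then

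$$
\partial_sW=-iW\,\Gamma(s),\qquad \Gamma(s)=\int f(t)\,W_t^\dagger\mathcal X(t)W_t\,dt .
$$

Expand $\Gamma$ in nested commutators. A $j$-fold commutator of sums of bounded finite-range terms has norm at most $L^2c^{j+1}j!$, and time ordering supplies a factor $1/j!$. The coefficient of $s^j$ in $\Gamma$ thus has norm at most $L^2c^{j+1}$, with $c$ now depending on $f$.

The agreement through order $s^p$ means that $\Gamma-E$ has no terms of order below $s^p$. Summing the remaining geometric series gives $\|\Gamma(s)-E\|\le c_pL^2|s|^p$ for small $s$. Integrating

$$
\partial_s\big(We^{isE}\big)=-iW(\Gamma-E)e^{isE}
$$

proves the lemma. ∎

*Proof of Theorem 2.* Take an integer $p\ge2+4/\varepsilon$ and put $k=\lceil\ell_0^\varepsilon\rceil$. Replace each factor $e^{-i\alpha E}$ in (S9) by $W(\alpha/k)^k$. The drive amplitude is $O(1/k)$, which is below $b$ for large $\ell_0$. The total duration is $O(\ell_0k)$.

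For time-dependent finite-range interactions, the Lieb–Robinson bound [24] implies the following. Changing the system beyond distance $D$ from a local observable changes its expectation at time $T$ by at most a polynomial in $D$ and $T$ times $e^{vT-\mu D}$.

We can therefore choose a torus of side $L=O(\ell_0k)$, a sufficiently large multiple of $\ell_0$, that reproduces the infinite-lattice $C(\mathbf r)$ to within $1/\ell_0$ for all $|\mathbf r|\le\ell_0$. On this torus, Lemma 5 bounds the total error in the evolution operator by

$$
c\,\ell_0k\,L^2k^{-p-1}\le c\,\ell_0^3k^{2-p}\le c/\ell_0 .
$$

Since $1/\ell_0\le(|\mathbf r|/\ell_0)^\kappa$, the bound (S8) continues to hold with a larger constant.

Finally, choose the largest $m_*$ that fits in time $T$. Then $\ell_0$ is at least a constant times $T^{1/(1+\varepsilon)}$, and $T^{1/(1+\varepsilon)}\ge T^{1-\varepsilon}$. Bounded values of $T$ are covered by enlarging $A'$. ∎
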